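# A short proof of critical global existence and optimal decay for the damped Timoshenko system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Mori and Kawashima proved that the quasilinear damped Timoshenko system with non-equal wave speeds has global solutions for small data in $B^{3/2}_{2,1}(\mathbb R)$. They also proved that these solutions decay like $t^{-1/4}$ in $L^2$ if the data are small in $\dot B^{-1/2}_{2,\infty}$ as well. We give an elementary proof of both results, using energy identities and the resolvent $(\lambda+\partial_x)^{-1}$. Large $\lambda$ gives the critical estimate, and $\lambda=t^{-1/2}$ gives the decay. The only PDE result we quote is classical local existence in $H^2$. The proof also removes the smallness assumption on the negative norm.

## 1. Introduction

Let $\gamma>0$, and let $\sigma$ be smooth with $\sigma'>0$. The damped Timoshenko system on the line is
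$$\varphi_{tt}-(\varphi_x-\psi)_x=0,\qquad \psi_{tt}-\sigma(\psi_x)_x-(\varphi_x-\psi)+\gamma\psi_t=0 .$$
Put $a=\sqrt{\sigma'(0)}$ and $p(z)=(\sigma(z/a)-\sigma(0))/a$. Then $p(0)=0$, $p'(0)=1$ and $p'>0$. In the variables $U=(v,u,z,y)=(\varphi_x-\psi,\varphi_t,a\psi_x,\psi_t)$ of [4], the Cauchy problem is
$$v_t=u_x-y,\quad u_t=v_x,\quad z_t=ay_x,\quad y_t=a\,p(z)_x+v-\gamma y,\qquad U(0)=U_0. \tag{1}$$

### Notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. The Fourier transform is unitary, and $\|h\|_{H^s}=\|(1+\xi^2)^{s/2}\hat h\|$. Constants in $\lesssim$ and $\approx$ depend only on $\sigma$ and $\gamma$.

Let $\Delta_q$, $q\ge-1$, be the usual Littlewood–Paley blocks. Their symbols take values in $[0,1]$ and sum to $1$. They are supported in $|\xi|\le\frac43$ for $q=-1$, and in $\frac34 2^q\le|\xi|\le\frac83 2^q$ for $q\ge0$. Let $\dot\Delta_j$, $j\in\mathbb Z$, be the homogeneous blocks. Set
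$$\|h\|_{B^s}=\sum_{q\ge-1}2^{qs}\|\Delta_qh\|,\qquad \|h\|_{\widetilde L^rB^s}=\sum_{q\ge-1}2^{qs}\|\Delta_qh\|_{L^r(0,\infty;L^2)},$$
$$\|h\|_{\dot B^{-s}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{-js}\|\dot\Delta_jh\| .$$
Thus $B^s=B^s_{2,1}$. By Cauchy–Schwarz on each block, $\|\hat h\|_{L^1}\lesssim\|h\|_{B^{1/2}}$. Hence $B^{1/2}\hookrightarrow L^2\cap C_b$ and $B^{3/2}\hookrightarrow H^1\cap C^1_b$.

### The theorem

**Theorem.** *There are $\delta,C>0$, depending only on $\sigma$ and $\gamma$, such that the following holds whenever $\|U_0\|_{B^{3/2}}\le\delta$.*

**(A)** *Problem (1) has a unique solution $U\in C([0,\infty);B^{3/2})\cap C^1([0,\infty);B^{1/2})$. It belongs to $C^1([0,\infty)\times\mathbb R)$, and*
$$\begin{aligned}&\|U\|_{\widetilde L^\infty B^{3/2}}+\|U_t\|_{\widetilde L^\infty B^{1/2}}+\|y\|_{\widetilde L^2B^{3/2}}\\&\qquad+\|(v,z_x)\|_{\widetilde L^2B^{1/2}}+\|u_x\|_{\widetilde L^2B^{-1/2}}\le C\|U_0\|_{B^{3/2}} .\end{aligned}\tag{2}$$

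**(B)** *For all $t\ge0$,*
$$\|U(t)\|^2\le C\int_{\mathbb R}\frac{|\hat U_0(\xi)|^2}{1+t\xi^2}\,d\xi+\frac{C}{1+t}\|U_0\|_{H^1}^2 . \tag{3}$$
*In particular, if $0<s<1$ and $U_0\in\dot B^{-s}_{2,\infty}$, with norm of any size, then*
$$\|U(t)\|\le C_s\big(\|U_0\|_{\dot B^{-s}_{2,\infty}}+\|U_0\|_{H^1}\big)(1+t)^{-s/2}. \tag{4}$$

Since $L^1\hookrightarrow\dot B^{-1/2}_{2,\infty}$, integrable data give the rate $(1+t)^{-1/4}$. The theorem holds for every $a>0$.

### Previous results

Ide, Haramoto and Kawashima [4] showed that for $a\ne1$ the linearized system damps frequency $\xi$ at the rate $\xi^2/(1+\xi^2)^2$. Decay at high frequency therefore costs derivatives. General linear theories of this regularity loss are given in [3, 14]. Ide and Kawashima [5] obtained global existence and optimal decay for (1) at Sobolev regularity $s\ge6$; see also [11].

At critical regularity, Mori, Xu and Kawashima [12] treated $a=1$, where they also obtained decay of fractional derivatives. The case $a\neq1$ is due to Xu, Mori and Kawashima [16]. Their Theorem 1.1 is part (A). Their Theorem 1.2 and Corollary 1.1 give the rate in (4) for $s=\frac12$, under the additional assumption that the $\dot B^{-1/2}_{2,\infty}$ or $L^1$ norm is small.

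To my knowledge, [16] contains the only previous proof of these results. It imports three of its four energy lemmas from [12], and it relies on the critical local theory of [15]. For systems without regularity loss, decay without smallness of the negative norm is known by a Lyapunov and interpolation argument; see for example [2].

### What is new

The main contribution is the proof, which rests on two observations.

1. For the operator $Q_\lambda=\partial_x(\lambda+\partial_x)^{-1}$, the commutator with a coefficient is given by an exact formula, and Lipschitz maps act boundedly on the norm $\|Q_\lambda\cdot\|$. As a result, the nonlinear estimate closes for each $\lambda$ separately. Besov norms enter only in a final summation.

2. The physical energy decreases, so $t\|U(t)\|^2\lesssim\int_0^t\|U\|^2$. The high-frequency part of this integral is already bounded by the $H^1$ estimate. No high-frequency decay estimate is needed, so regularity loss causes no difficulty.

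| Used in [12, 16] | Used here |
|---|---|
| Commutator, product and composition estimates in Besov and Chemin–Lerner spaces; comparison of homogeneous and inhomogeneous spaces | Two identities (Lemma 3) |
| Four frequency-localized nonlinear energy lemmas | Two linear estimates without localization (Lemmas 1 and 2) |
| A Fourier Lyapunov functional, a localized $L^p$–$L^2$ decay inequality, a squared Duhamel formula and a time-weighted bootstrap | Lemmas 1 and 2 again (Proposition 6) |
| Local existence in $B^{3/2}_{2,1}$ | Local existence in $H^2$ |

As by-products we obtain (3), the range $0<s<1$, and the removal of the second smallness assumption. A closing remark shows that the rate $t^{-1/4}$ is attained.

Several ingredients are borrowed. The multipliers in Section 2 are the standard ones for this system [4, 12, 16]. Describing Besov norms by resolvents is classical [13, §1.14], and summing a one-parameter family of estimates to bound such a norm is a device also used in [8]. Lemma 3(a) is the contraction property of a Dirichlet form [1]. Combining a monotone energy with a time-integrated estimate is a classical method for wave equations [6, 10]. Everything we need from these sources is proved below.

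### The quoted result

Call a function *regular* on a time interval $I$ if it lies in $C(I;H^2)\cap C^1(I;H^1)$. System (1) is symmetrized by $\operatorname{diag}(1,1,p'(z),1)$, so the classical theory applies.

**Local existence** (Kato [7]; see also [9, Ch. 2]). *For $U_0\in H^2$, problem (1) has a unique maximal regular solution on an interval $[0,T^*)$. If $\|U(t)\|_{H^2}$ is bounded on this interval, then $T^*=\infty$.*

## 2. Two linear estimates

Fix $0<T<\infty$ and write $L^rX=L^r(0,T;X)$. Implicit constants never depend on $T$. In this section $W=(v,u,z,y)$ is a real solution of
$$v_t=u_x-y,\quad u_t=v_x,\quad z_t=ay_x,\quad y_t=a(bz)_x+v-\gamma y+f, \tag{$L_b$}$$
where $b\in C^1_b([0,T]\times\mathbb R)$ and $f\in L^2L^2$. We write $(L_1)$ for the case $b\equiv1$. Define
$$N(W)=\|W\|_{L^\infty H^1}+\|y\|_{L^2H^1}+\|(v,z_x)\|_{L^2L^2}+\|u_x\|_{L^2H^{-1}} .$$

**Lemma 1.** *If $W\in C([0,T];H^1)\cap C^1([0,T];L^2)$ solves $(L_b)$, then*
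$$\frac{d}{dt}\int(v^2+u^2+bz^2+y^2)\,dx+2\gamma\|y\|^2=\int b_tz^2\,dx+2\langle f,y\rangle. \tag{5}$$
*If moreover $\frac12\le b\le2$, then*
$$\|W\|_{L^\infty L^2}+\|y\|_{L^2L^2}\lesssim\|W(0)\|+\|f\|_{L^2L^2}+\|b_t\|_\infty^{1/2}\|z\|_{L^2L^2}.$$

*Proof.* Multiply the equations by $2v,2u,2bz,2y$ and add. The terms with $x$-derivatives combine to $2(uv+abzy)_x$, which gives (5). Now use $2\langle f,y\rangle\le\gamma\|y\|^2+\gamma^{-1}\|f\|^2$ and integrate in time. ∎

**Lemma 2.** *If $W$ is a regular solution of $(L_1)$, then*
$$N(W)\lesssim A:=\|W\|_{L^\infty H^1}+\|y\|_{L^2H^1}+\|f\|_{L^2L^2}.$$

*Proof.* Let $J=(1-\partial_x^2)^{-1}$. The equations and integration by parts give
$$\begin{aligned}
\tfrac{d}{dt}\big(\langle y,v\rangle+a\langle z,u\rangle\big)&=\|v\|^2+\langle f-\gamma y,v\rangle-\|y\|^2+(1-a^2)\langle y,u_x\rangle,\\
\tfrac{d}{dt}\langle v,Ju_x\rangle&=\|u_x\|_{H^{-1}}^2-\langle y,Ju_x\rangle-\|v_x\|_{H^{-1}}^2,\\
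\tfrac{d}{dt}\langle y,z_x\rangle&=a\|z_x\|^2+\langle v-\gamma y+f,z_x\rangle-a\|y_x\|^2 .
\end{aligned}$$
Integrate over $[0,T]$. The boundary terms are $O(A^2)$. Both $|\langle y,u_x\rangle|$ and $|\langle y,Ju_x\rangle|$ are at most $\|y\|_{H^1}\|u_x\|_{H^{-1}}$, and $\|v_x\|_{H^{-1}}\le\|v\|$.

With $D_v=\|v\|_{L^2L^2}$, $D_u=\|u_x\|_{L^2H^{-1}}$ and $D_z=\|z_x\|_{L^2L^2}$, we obtain
$$D_v^2\lesssim A(A+D_v+D_u),\qquad D_u^2\lesssim A(A+D_u)+D_v^2,\qquad D_z^2\lesssim A^2+(A+D_v)D_z .$$
The second inequality gives $D_u\lesssim A+D_v$. The first then gives $D_v\lesssim A$, and the third gives $D_z\lesssim A$. ∎

## 3. The resolvent

For $\lambda>0$ put
$$R_\lambda=(\lambda+\partial_x)^{-1},\qquad Q_\lambda=\partial_xR_\lambda=I-\lambda R_\lambda .$$
These operators preserve real functions. The symbol of $Q_\lambda$ is $i\xi/(\lambda+i\xi)$, so
$$\|Q_\lambda h\|\le\min\big(\|h\|,\ \lambda^{-1}\|h_x\|\big). \tag{6}$$

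**Lemma 3.** *Let $Q=Q_\lambda$.*

**(a)** *Let $w\in L^2(\mathbb R;\mathbb R^2)$ take values in a set $K\ni0$. If $G:K\to\mathbb R$ is $L$-Lipschitz and $G(0)=0$, then $\|QG(w)\|\le L\|Qw\|$.*

**(b)** *For $b\in C^1_b(\mathbb R)$ and $z\in H^2$,*
$$\partial_x\big(Q(bz_x)-b\,Qz_x\big)=Q(b_xz_x)-Q(b_x\,Qz_x).$$

*Proof.* (a) We have $\int_0^\infty\lambda e^{-\lambda h}(1-\cos h\xi)\,dh=\xi^2/(\lambda^2+\xi^2)$. By Plancherel's theorem,
$$\|Qw\|^2=\frac\lambda2\int_0^\infty e^{-\lambda h}\|w(\cdot+h)-w\|^2\,dh .$$
Apply this formula to $G(w)$ and to $w$, and compare the integrands.

(b) Let $\zeta=Qz$. Then $z_x=\lambda\zeta+\zeta_x$, so $bz_x=(\lambda+\partial_x)(b\zeta)-b_x\zeta$. Applying $Q$ gives
$$Q(bz_x)=(b\zeta)_x-Q(b_x\zeta)=b\zeta_x+R_\lambda(b_x\,\lambda\zeta).$$
Subtract $b\zeta_x=b\,Qz_x$, differentiate, and use $\lambda\zeta=z_x-Qz_x$. ∎

## 4. The critical estimate

In Sections 4 and 5, $U$ is a regular solution of (1) on $[0,T]$ such that
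$$\|U(t)\|_{W^{1,\infty}}\le\eta\qquad(0\le t\le T). \tag{7}$$
Here $\eta\le1$ is small enough that $\frac12\le p'\le2$ on $[-\eta,\eta]$. We will decrease $\eta$ finitely many times, depending only on $\sigma$ and $\gamma$. Implicit constants are independent of $\eta$ and $\lambda$.

Multiplying (1) by $v,u,p(z),y$ gives the physical energy law
$$E'(t)=-\gamma\|y\|^2,\qquad E:=\int\Big(\frac{v^2+u^2+y^2}2+\int_0^zp(r)\,dr\Big)dx\approx\|U\|^2 . \tag{8}$$

**Proposition 4.** *If $\eta$ is small enough, then for all $\lambda>0$*
$$N(U)+\|U_t\|_{L^\infty L^2}\lesssim\|U_0\|_{H^1}, \tag{9}$$
$$N(Q_\lambda U)+\|Q_\lambda U_t\|_{L^\infty L^2}\lesssim\|Q_\lambda\partial_xU_0\|+\lambda^{-1}\|U_0\|_{H^1}. \tag{10}$$

*Proof.* Let $b=p'(z)$. By (7) and $z_t=ay_x$, we have $|b-1|+|b_x|+|b_t|\lesssim\eta$. Let $Q$ be either $I$ or $Q_\lambda$. Then:

- $QU_x$ solves $(L_b)$ with source $f_1=a\,\partial_x\big(Q(bz_x)-b\,Qz_x\big)$;
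- $QU$ solves $(L_1)$ with source $f_2=a\,Q\big((b-1)z_x\big)$.

Apply Lemma 2 to $QU$, and bound $\|QU_x\|_{L^\infty L^2}+\|Qy_x\|_{L^2L^2}$ by Lemma 1. Since $\|Qz_x\|_{L^2L^2}\le N(QU)$, this gives
$$N(QU)\lesssim\|Q\partial_xU_0\|+\|QU\|_{L^\infty L^2}+\|(Qy,f_1,f_2)\|_{L^2L^2}+\sqrt\eta\,N(QU). \tag{11}$$
All terms are finite, so small multiples of $N(QU)$ can be absorbed on the left.

*The case $Q=I$.* Here $f_1=0$ and $\|f_2\|\lesssim\eta\|z_x\|$. By (8), $\|U\|_{L^\infty L^2}+\|y\|_{L^2L^2}\lesssim\|U_0\|$. So (11) gives $N(U)\lesssim\|U_0\|_{H^1}$.

*The case $Q=Q_\lambda$.* By Lemma 3(b),
$$f_1=aQ\big(p''(z)z_x^2\big)-aQ(b_x\,Qz_x),\qquad f_2=aQ\big((p'(z)-1)z_x\big).$$
The functions $(r,s)\mapsto p''(r)s^2$ and $(r,s)\mapsto(p'(r)-1)s$ have gradient $O(\eta)$ on $[-\eta,\eta]^2$. Lemma 3(a) with $w=(z,z_x)$, together with (6), therefore gives
$$\|(f_1,f_2)\|\lesssim\eta\big(\|Qz\|+\|Qz_x\|\big).$$
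The contribution of $\eta\|Qz_x\|$ to (11) is absorbed. The remaining lower-order terms are controlled by (6) and the first case:
$$\|QU\|_{L^\infty L^2}+\|(Qy,Qz)\|_{L^2L^2}\lesssim\lambda^{-1}N(U)\lesssim\lambda^{-1}\|U_0\|_{H^1}.$$
This proves the bound on $N(Q_\lambda U)$.

Finally, in both cases $(L_1)$ gives $\|QU_t\|\lesssim\|QU\|_{H^1}+\|f_2\|\lesssim\|QU\|_{H^1}\le N(QU)$. ∎

**Corollary 5.** *Under the same assumptions,*
$$X_T(U):=\sum_{q\ge-1}2^{q/2}\Big(N(\Delta_qU)+\|\Delta_qU_t\|_{L^\infty L^2}\Big)\lesssim\|U_0\|_{B^{3/2}}. \tag{12}$$

*Proof.* The term $q=-1$ is bounded by (9). For $q\ge0$, the symbol of $Q_{2^q}$ has modulus at least $\frac35$ on the support of the symbol of $\Delta_q$. Hence $\|\Delta_qh\|_{H^k}\le\frac53\|Q_{2^q}h\|_{H^k}$ for every $k$, and (10) gives
$$X_T(U)\lesssim\|U_0\|_{H^1}+\sum_{q\ge0}2^{q/2}\|Q_{2^q}\partial_xU_0\| .$$
By (6), the last sum is at most a constant times
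$$\sum_{j\ge-1}2^j\|\Delta_jU_0\|\sum_{q\ge0}2^{q/2}\min(1,2^{j-q})\lesssim\sum_{j\ge-1}2^{3j/2}\|\Delta_jU_0\| .\qquad∎$$

Since $\|\Delta_qh\|_{H^{\pm1}}\approx2^{\pm q}\|\Delta_qh\|$, the quantity $X_T(U)$ is equivalent to the left side of (2), with time restricted to $[0,T]$.

## 5. Decay

**Proposition 6.** *If $\eta$ is small enough and $\lambda=T^{-1/2}$, then*
$$\sqrt T\,\|U(T)\|\lesssim\|U\|_{L^2L^2}\lesssim\|R_\lambda U_0\|+\|U_0\|_{H^1}. \tag{13}$$

*Proof.* The first inequality holds because $E$ is nonincreasing.

Let $\Pi$ be the Fourier projection onto $|\xi|\le1$. The definition of $N$ and (9) give
$$\|(I-\Pi)U\|_{L^2L^2}\lesssim N(U)\lesssim\|U_0\|_{H^1}.$$

For the low frequencies, put $W=\Pi R_\lambda U$. It solves $(L_1)$ with source $f=a\,\Pi Q_\lambda(p(z)-z)$. By (6), $\|f\|\le a\|p(z)-z\|\lesssim\eta\|z\|$. On the range of $\Pi$, the $H^1$, $L^2$ and $H^{-1}$ norms are equivalent. Lemmas 1 and 2 with $b\equiv1$ therefore give
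$$\|W\|_{L^\infty L^2}+\|W_x\|_{L^2L^2}\lesssim N(W)\lesssim\|R_\lambda U_0\|+\eta\|U\|_{L^2L^2}.$$
Since $\Pi U=\lambda W+W_x$ and $\lambda\sqrt T=1$, the left side is at least $\|\Pi U\|_{L^2L^2}$. Add the two frequency ranges and absorb $\eta\|U\|_{L^2L^2}$. ∎

We have
$$T^{-1}\|R_\lambda U_0\|^2=\int\frac{|\hat U_0(\xi)|^2}{1+T\xi^2}\,d\xi .$$
So (13) gives (3) at time $T$ when $T\ge1$. For $T\le1$, (3) follows from (8).

## 6. Proof of the theorem

Fix $\eta$ so that Propositions 4 and 6 hold.

**Data in $H^2$.** By (12) and the embedding $B^{3/2}\hookrightarrow W^{1,\infty}$, condition (7) implies
$$\|U(t)\|_{W^{1,\infty}}\le C_1\|U_0\|_{B^{3/2}}\qquad(0\le t\le T).$$
Take $C_1$ at least as large as the embedding constant, and set $\delta=\eta/(2C_1)$.

Let $U_0\in H^2$ with $\|U_0\|_{B^{3/2}}\le\delta$. The continuous function $\|U(t)\|_{W^{1,\infty}}$ is initially at most $\eta/2$, and it stays at most $\eta/2$ as long as it has not exceeded $\eta$. Hence (7) holds for every $T<T^*$.

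Multiply (10) by $\lambda$ and let $\lambda\to\infty$, so that $\lambda Q_\lambda\to\partial_x$. Together with (9), this gives $\|U(t)\|_{H^2}\lesssim\|U_0\|_{H^2}$. Therefore $T^*=\infty$, and (3), (7) and (12) hold for all times.

**Stability and uniqueness.** Let $U$ and $\tilde U$ be two solutions in $C([0,T];B^{3/2})\cap C^1([0,T];B^{1/2})$. Their difference solves $(L_b)$ with
$$f=0,\qquad b=\int_0^1p'\big(\theta z+(1-\theta)\tilde z\big)\,d\theta .$$
This coefficient lies in $C^1_b$ and has a positive lower bound. By (5) and Gronwall's lemma,
$$\|U-\tilde U\|_{L^\infty L^2}\le K\|U(0)-\tilde U(0)\|. \tag{14}$$
Here $K$ depends only on $\sigma$, $T$ and the $L^\infty W^{1,\infty}$ norms of the two solutions. This proves uniqueness.

**General data.** Let $\|U_0\|_{B^{3/2}}\le\delta$, and define $U_0^n\in H^2$ by $\hat U_0^n=\mathbf 1_{|\xi|\le n}\hat U_0$. This truncation increases neither the $B^{3/2}$ norm nor the right side of (3). Let $U^n$ be the corresponding global solutions.

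By (7) and (14), $U^n$ converges to some $U$ in $C([0,T];L^2)$ for every $T$. Also $p(z^n)\to p(z)$ in the same space. Thus $U$ solves (1), and $U^n_t\to U_t$ in $C([0,T];H^{-1})$. Estimate (3) passes to the limit.

For each $q$, we have $\Delta_qU^n\to\Delta_qU$ in $C^1([0,T];H^1)$. Fatou's lemma gives (12) for $U$, and letting $T\to\infty$ gives (2) by monotone convergence.

By (2), the series $\sum_q\Delta_qU$ and $\sum_q\Delta_qU_t$ converge uniformly in time, in $B^{3/2}$ and $B^{1/2}$ respectively. Their terms are continuous in time. Hence $U\in C([0,\infty);B^{3/2})\cap C^1([0,\infty);B^{1/2})$, and the embeddings of Section 1 give $U\in C^1([0,\infty)\times\mathbb R)$.

**The rate (4).** Let $M=\|U_0\|_{\dot B^{-s}_{2,\infty}}$ with $0<s<1$. For $t\geq1$,
$$\int\frac{|\hat U_0|^2}{1+t\xi^2}\,d\xi\lesssim M^2\sum_{j\in\mathbb Z}\frac{4^{js}}{1+t4^j}\le C_sM^2t^{-s},$$
as one sees by splitting the sum at $4^j=1/t$. For $t\le1$, the integral is at most $\|U_0\|^2$. So (3) implies (4), and the theorem is proved. ∎

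**Remark (the rate $t^{-1/4}$ is attained).** Suppose in addition that $U_0\in L^1$ and $\int z_0\,dx\ne0$. In this remark constants may depend on $U_0$.

The solution has enough regularity for (8) to hold. By Cauchy–Schwarz, (8) and (4),
$$\int_\tau^{2\tau}\|y\|\,dt\le\big(\tau E(\tau)/\gamma\big)^{1/2}\le C\tau^{1/4}\qquad(\tau>0).$$
Summing over $\tau=2^{-k}t$, $k\ge1$, gives $\int_0^t\|y\|\le Ct^{1/4}$.

Now $\hat z(t)=\hat z_0+ia\xi\int_0^t\hat y$, where $\hat z_0$ is continuous and $\hat z_0(0)\ne0$. Restricting to $|\xi|\le\rho$ with $\rho$ small gives
$$\|z(t)\|\ge c\rho^{1/2}-C\rho\,t^{1/4}.$$
Choose $\rho=\varepsilon t^{-1/2}$ with $\varepsilon$ small. Then $\|U(t)\|\ge c't^{-1/4}$ for all $t\ge1$, with $c'>0$.

## References

1. A. Beurling, J. Deny, *Dirichlet spaces*, Proc. Natl. Acad. Sci. USA 45 (1959).
2. T. Crin-Barat, R. Danchin, *Partially dissipative one-dimensional hyperbolic systems in the critical regularity setting, and applications*, arXiv:2101.05491.
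3. T. Crin-Barat, L. Liverani, L.-Y. Shou, E. Zuazua, *Large-time asymptotics for hyperbolic systems with non-symmetric relaxation: an algorithmic approach*, arXiv:2503.00236.
4. K. Ide, K. Haramoto, S. Kawashima, *Decay property of regularity-loss type for dissipative Timoshenko system*, Math. Models Methods Appl. Sci. 18 (2008).
5. K. Ide, S. Kawashima, *Decay property of regularity-loss type and nonlinear effects for dissipative Timoshenko system*, Math. Models Methods Appl. Sci. 18 (2008).
6. R. Ikehata, T. Matsuyama, *$L^2$-behaviour of solutions to the linear heat and wave equations in exterior domains*, Sci. Math. Jpn. 55 (2002).
7. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975), 181–205.
8. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
9. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
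10. C. S. Morawetz, *The decay of solutions of the exterior initial-boundary value problem for the wave equation*, Comm. Pure Appl. Math. 14 (1961).
11. N. Mori, S. Kawashima, *Global existence and optimal decay of solutions to the dissipative Timoshenko system*, RIMS Kôkyûroku, no. 1971.
12. N. Mori, J. Xu, S. Kawashima, *Global existence and optimal decay rates for the Timoshenko system: the case of equal wave speeds*, arXiv:1407.4975.
13. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
14. Y. Ueda, R. Duan, S. Kawashima, *Decay structure for symmetric hyperbolic systems with non-symmetric relaxation and its application*, arXiv:1407.6448.
15. J. Xu, S. Kawashima, *Global classical solutions for partially dissipative hyperbolic system of balance laws*, Arch. Ration. Mech. Anal. 211 (2014).
16. J. Xu, N. Mori, S. Kawashima, *Global existence and minimal decay regularity for the Timoshenko system: the case of non-equal wave speeds*, arXiv:1503.06291.
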